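\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\title{Sticky-Threshold Semimartingales, Local Time\\ Approximation and the Dini--Lipschitz Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

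\begin{abstract}
Anagnostakis and Mazzonetto proved that kernel sums of high-frequency observations converge to the local time at a skew, oscillating and sticky threshold, for every bounded integrable test function and every diverging normalizing sequence $u_n=o(n)$. In their theorem the skewness and the stickiness are constants, and the volatility is a piecewise $C^1$ function of the state. We prove the theorem for continuous semimartingales in which all these coefficients are adapted processes. It holds as soon as the volatility has modulus of continuity $o(1/\log(1/h))$, and it fails for every other modulus. More precisely, for each modulus and each sequence $(u_n)_n$ we give necessary and sufficient conditions for consistency, at sticky and at non-sticky thresholds. At a sticky threshold and for the usual kernels, continuity of the volatility is enough. As an application, we identify the limits of skewness and stickiness estimators under stochastic volatility.
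\end{abstract}

\begin{quote}\small
\textbf{MSC 2020 codes:} 60J55; 60G44; 60F25; 62M09.\\
\textbf{Keywords:} local time approximation, sticky threshold, skew threshold, stochastic volatility, rough volatility, Dini--Lipschitz condition, high-frequency statistics.
\end{quote}

\tableofcontents

\section{Introduction}

Let $X$ be a continuous semimartingale observed at the times $i/n$. Given a test function $g$ and a diverging sequence $u_n=o(n)$, the classical approximation of its local time at $0$ is
\begin{equation}\label{eq:stat}
V_n(g)_t:=\frac{u_n}{n}\sum_{i=1}^{[nt]}g\big(u_nX_{(i-1)/n}\big).
\end{equation}
For solutions of one-dimensional SDEs with a smooth diffusion coefficient, Jacod~\cite{Jac} proved that $V_n(g)$ converges to a multiple of the local time for every bounded integrable $g$ and every such sequence.

The level $0$ may be singular in three ways. The process may prefer one side (a \emph{skew} threshold), have different volatilities on the two sides (an \emph{oscillating} threshold), or spend positive time at $0$ (a \emph{sticky} threshold). A threshold that may combine the three is called SOS. We study \eqref{eq:stat} for processes satisfying
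\begin{equation}\label{eq:model}
\begin{cases}
\mathrm{d}X_t=\nu_t\ind{X_t\ne0}\vd t+\big(\sigma^+_t\ind{X_t>0}+\sigma^-_t\ind{X_t<0}\big)\vd B_t+\beta_t\vd L_t,\\
\ind{X_t=0}\vd t=\rho_t\vd L_t .
\end{cases}
\end{equation}
Here $B$ is a Brownian motion, $L$ is the symmetric local time of $X$ at $0$, and $\nu,\sigma^\pm,\beta,\rho$ are adapted processes. We assume no Markov property and no uniqueness.

We first recall what is known. At skew and oscillating thresholds, the case $u_n=\sqrt n$ is treated in \cite{LMT,Maz,Rob}. At sticky thresholds, the case $u_n=o(\sqrt n)$ is treated in \cite{Ana}, and crossing statistics are studied in \cite{AM2}. The closest work, and our starting point, is that of Anagnostakis and Mazzonetto~\cite{AM}. Their Theorem~3.5 covers all $u_n=o(n)$ and all bounded integrable $g$, with $g(0)=0$ if $\rho>0$. It requires $\beta$ and $\rho$ to be constant and the volatility to be a piecewise $C^1$ function of $X_t$. The proof reduces $X$, by a change of space and of measure, to a process with an explicit transition kernel. Time-dependent coefficients are proposed there as an extension, under the restriction that the volatility at the threshold be constant \cite[Section~4.2]{AM}. No such reduction is available for \eqref{eq:model}.

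Our contributions are the following.
\begin{itemize}
\item The theorem of \cite{AM} holds for \eqref{eq:model}, with the same test functions and sequences, if the paths of $\sigma^\pm$ are \emph{Dini--Lipschitz}, that is, have modulus of continuity $o(1/\log(1/h))$. The processes $\beta$ and $\rho$ need only be c\`adl\`ag, with $\rho$ either zero or locally bounded away from zero. This covers every H\"older continuous volatility, rough models included.
\item The Dini--Lipschitz condition cannot be weakened, even for martingales with no singular threshold.
\item For each sequence $(u_n)_n$ and each modulus of continuity, we decide whether consistency holds. The answer is given by two explicit integral tests.
\end{itemize}
Table~\ref{tab} shows the answer for power sequences.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Threshold, with $u_n=n^\alpha$ & Regular $g$ & Bounded integrable $g$\\
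\midrule
sticky, $0<\alpha<1$ & any modulus & $O(1/\log(1/h))$\\
non-sticky, $0<\alpha\le 1/2$ & any modulus & $O(1/\log(1/h))$\\
non-sticky, $1/2<\alpha<1$ & $o(1/\log(1/h))$ & $o(1/\log(1/h))$\\
\bottomrule
\end{tabular}
\caption{Necessary and sufficient conditions on the modulus of continuity of the volatility. Regular test functions, defined in Section~\ref{ssec:lta}, include the usual kernels.}
\label{tab}
\end{table}

The proof uses no transition kernel of $X$. An It\^o formula for the heat equation killed at $0$ expresses the statistic as an integral against $\mathrm{d}L$, with a weight concentrated just before the sampling times. The problem becomes one of equidistribution of $\mathrm{d}L$ with respect to the grid. To reach all bounded integrable $g$, we bound the averaged law of the observations in $L^p$ with $p=\log u_n$.

The paper is organized as follows. Section~\ref{sec:not} fixes notation, Section~\ref{sec:main} states the results and Section~\ref{sec:disc} discusses them. Section~\ref{sec:prel} contains the preliminary estimates. Sections~\ref{sec:reg} and~\ref{sec:gen} prove convergence for regular and for general test functions. Section~\ref{sec:nec} proves necessity, and Section~\ref{sec:est} proves the estimation result. Two auxiliary lemmas are proved in the appendices.

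\section{Convergence, notations, conventions}\label{sec:not}

\subsection{Convergence}
We work on a filtered space $(\Omega,\F,(\F_t)_{t\ge0},\Pb)$ satisfying the usual conditions. We write ucp for convergence in probability, uniformly on compact time intervals.

\begin{lemma}\label{lem:ucp}
Let $U^n,U$ be non-decreasing right-continuous processes starting from $0$, with $U$ continuous. Suppose that $U^n_t\to U_t$ in probability for every $t$. Then $U^n\to U$ ucp, and $\int_0^\cdot H\vd U^n\to\int_0^\cdot H\vd U$ ucp for every process $H$ with c\`adl\`ag paths.
\end{lemma}

This is standard. One extracts a subsequence converging a.s.\ at all rational times, and approximates each path of $H$ locally uniformly by step functions.

\subsection{Local time}
The symmetric local time is defined by $|X_t|=|X_0|+\int_0^t\operatorname{sgn}(X_s)\vd X_s+L_t$, with $\operatorname{sgn}(0)=0$. We set $L_t=0$ for $t<0$. The symbols $X^\pm$ and $x^\pm$ denote positive and negative parts. On other letters, $\pm$ labels the side of the threshold. The tools of stochastic calculus that we use can be found in \cite{RY}.

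\subsection{Moduli of continuity}
A \emph{modulus} is a concave non-decreasing function $\omega:[0,\infty)\to[0,1]$, positive on $(0,\infty)$, with $\omega(0)=\omega(0+)=0$. In particular, $\omega(h)/h$ is non-increasing. A process $\sigma$ \emph{has modulus $\omega$} if a.s., for every $T$,
\[
\sup_{0\le s<t\le T}\frac{|\sigma_t-\sigma_s|}{\omega(t-s)}<\infty .
\]
A modulus is \emph{log-H\"older} if $\omega(h)\log(1/h)$ stays bounded as $h\to0$, and \emph{Dini--Lipschitz} if this quantity tends to $0$. We use the same words for a path whose modulus of continuity on each compact interval has the corresponding property.

\section{Main results}\label{sec:main}

\subsection{The SOS-semimartingales considered}

\begin{condition}\label{cond:X}
The continuous semimartingale $X$ satisfies \eqref{eq:model}, where
\begin{enumerate}[label=\textup{(c\arabic*)}]
\item $\sigma^+$ and $\sigma^-$ are adapted, continuous and strictly positive;
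\item $\nu$ is progressively measurable and $\int_0^t\nu_s^2\vd s<\infty$ a.s.\ for every $t$;
\item $\beta$ is adapted and c\`adl\`ag, with values in $[-1,1]$;
\item either $\rho\equiv0$ (the \emph{non-sticky case}), or $\rho$ is adapted and c\`adl\`ag with $\inf_{s\le t}\rho_s>0$ a.s.\ for every $t$ (the \emph{sticky case}).
\end{enumerate}
\end{condition}

Reflection and sticky reflection correspond to $\beta\equiv\pm1$.

\subsection{Local time approximation}\label{ssec:lta}

The test functions and sequences are those of \cite{AM}.

\begin{condition}\label{cond:g}
The positive sequence $(u_n)_n$ satisfies $u_n\to\infty$ and $u_n/n\to0$. The function $g$ is Borel, bounded and integrable, and $g(0)=0$ in the sticky case.
\end{condition}

We call $g$ \emph{regular} if it is continuous Lebesgue-a.e.\ and $|g(x)|\le\bar g(|x|)$ for some bounded, non-increasing, integrable function $\bar g$ on $[0,\infty)$. The convergence of interest is
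\begin{equation}\label{eq:conv}
V_n(g)\xrightarrow[n\to\infty]{\mathrm{ucp}}
\Big(\int_0^\infty g(x)\vd x\Big)\int_0^\cdot\frac{1+\beta_s}{(\sigma^+_s)^2}\vd L_s
+\Big(\int_{-\infty}^0 g(x)\vd x\Big)\int_0^\cdot\frac{1-\beta_s}{(\sigma^-_s)^2}\vd L_s .
\end{equation}

\begin{theorem}\label{thm:paths}
Assume Conditions~\ref{cond:X} and~\ref{cond:g}. If the paths of $\sigma^\pm$ are a.s.\ Dini--Lipschitz, then \eqref{eq:conv} holds.

If the threshold is sticky, or if $u_n=O(\sqrt n)$, then \eqref{eq:conv} also holds when the paths are only log-H\"older, and it holds for regular $g$ with no further assumption on the paths.
\end{theorem}

This follows from a finer result, which involves two conditions on the pair $(\omega,(u_n)_n)$:
\begin{gather}
\lim_{n\to\infty}\int_{u_n^{-2}\wedge n^{-1}}^{n^{-1}}\frac{\omega(w)}{w}\vd w=0,\tag{D}\label{D}\\
\limsup_{n\to\infty}\bigg(\int_{(nu_n)^{-1}}^{n^{-1}}\frac{\omega(w)}{w}\vd w+\log u_n\int_0^{(nu_n)^{-1}}\frac{\omega(w)^2}{w}\vd w\bigg)<\infty.\tag{Q}\label{Q}
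\end{gather}

\begin{theorem}\label{thm:suff}
Assume Conditions~\ref{cond:X} and~\ref{cond:g}, and let $\sigma^\pm$ have modulus $\omega$. In the non-sticky case, assume \eqref{D}. Then \eqref{eq:conv} holds
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every regular $g$;
\item for every $g$, if \eqref{Q} holds.
\end{enumerate}
\end{theorem}

Both conditions are necessary.

\begin{theorem}\label{thm:nec}
Let $\omega$ be a modulus and let $(u_n)_n$ be as in Condition~\ref{cond:g}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that \eqref{D} fails. There is a martingale $X=\int_0^\cdot\sigma\vd B$, where $\sigma$ has modulus $\omega$ and $1/2\le\sigma\le2$, such that \eqref{eq:conv} fails when $g$ is the standard Gaussian density.
\item Suppose that \eqref{Q} fails, and fix constants $\beta\in[-1,1]$ and $\rho\ge0$. There is a process satisfying Condition~\ref{cond:X}, with $\nu=0$ and $\sigma^+=\sigma^-\in[1/2,2]$ of modulus $\omega$, such that \eqref{eq:conv} fails for some continuous, bounded, integrable $g\ge0$ vanishing near $0$. In fact, $(V_n(g)_1)_n$ is not tight.
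\end{enumerate}
\end{theorem}

Thus \eqref{eq:conv} holds for all test functions and all sticky processes with volatilities of modulus $\omega$ if and only if \eqref{Q} holds. For non-sticky processes the criterion is \eqref{D} together with \eqref{Q}.

\begin{remark}\label{rem:tests}
The integral in \eqref{D} is at most $\omega(1/n)\log^+(u_n^2/n)$. So \eqref{D} holds for every $\omega$ if $u_n=O(\sqrt n)$, and for every sequence if $\omega$ is Dini--Lipschitz. For $u_n=n^\alpha$ with $\alpha>1/2$, the integral is at least $(2\alpha-1)\omega(n^{-2})\log n$, so \eqref{D} is equivalent to the Dini--Lipschitz property.

If $\omega$ is log-H\"older, both terms in \eqref{Q} are $O(\log u_n/\log n)$, so \eqref{Q} holds for every sequence. For $u_n=n^\alpha$, the first term is at least $\alpha\,\omega(n^{-2})\log n$, so \eqref{Q} is equivalent to the log-H\"older property. This gives Table~\ref{tab}.
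\end{remark}

\begin{remark}
Theorem~\ref{thm:paths} contains \cite[Theorem~3.5]{AM}. There, the law of $X$ is assumed locally equivalent to that of a diffusion $Y$ with drift $\frac12\sigma\sigma'(Y)$ and constant $\beta,\rho$. This diffusion satisfies Condition~\ref{cond:X} with $\sigma^\pm_t=\sigma_\pm(\pm Y_t^\pm)$, where $\sigma_\pm$ are the restrictions of $\sigma$ to the two sides, extended continuously to $0$. These processes have H\"older paths, and ucp convergence is preserved under local equivalence.

In the same way one may take $\sigma^\pm_t=\sigma_\pm(t,X_t,Z_t)$, for positive locally H\"older functions $\sigma_\pm$ and any adapted process $Z$ with locally H\"older paths. This settles the time-inhomogeneous extension proposed in \cite[Section~4.2]{AM}, with no constraint on the volatility at the threshold. By Lemma~\ref{lem:ucp}, the summands of \eqref{eq:stat} may also carry weights $H_{(i-1)/n}$, for any continuous process $H$. The limit is then obtained by replacing $\mathrm{d}L_s$ with $H_s\vd L_s$.
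\end{remark}

\subsection{Parameter estimation}

Fix $t>0$. Put $g_+=g\mathbf 1_{(0,\infty)}$ and $g_-=g\mathbf 1_{(-\infty,0)}$, and assume that $\int g_\pm\neq0$. The estimators of \cite[Proposition~3.9]{AM}, which take the volatilities as known, become
\[
\widehat\beta_n=\frac{S_n^+-S_n^-}{S_n^++S_n^-},\qquad
\widehat\rho_n=\frac{\frac2n\sum_{i=1}^{[nt]}\ind{X_{(i-1)/n}=0}}{S_n^++S_n^-},
\]
where
\[
S^\pm_n=\frac{u_n}{n\int g_\pm}\sum_{i=1}^{[nt]}\big(\sigma^\pm_{(i-1)/n}\big)^2g_\pm\big(u_nX_{(i-1)/n}\big).
\]

\begin{proposition}\label{prop:est}
Under the assumptions of Theorem~\ref{thm:paths} or of Theorem~\ref{thm:suff}, in probability on the event $\{L_t>0\}$,
\[
\widehat\beta_n\longrightarrow\frac1{L_t}\int_0^t\beta_s\vd L_s,\qquad
\widehat\rho_n\longrightarrow\frac1{L_t}\int_0^t\rho_s\vd L_s .
\]
In particular, the estimators are consistent when the parameters are constant.
\end{proposition}

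\section{Discussion, related results, and limitations}\label{sec:disc}

\subsection{The two conditions}
This paragraph is only a guide to the proofs. At each dyadic time scale $w$ before a sampling time, an adapted volatility can change the probability of a small target by a factor $1+c\,\omega(w)$. The scales that matter for a target of size $1/u_n$ at the threshold lie between $u_n^{-2}$ and $1/n$, which leads to \eqref{D}. At a sticky threshold, an observation at distance $1/u_n$ typically left $0$ about $u_n^{-2}$ time units earlier, so these gains do not accumulate. A general integrable $g$ can also detect a set of measure $1/u_n$ placed anywhere on the line, which leads to \eqref{Q}.

\subsection{Related results}
Singular transition probabilities for continuous time-dependent coefficients were constructed by Fabes and Kenig~\cite{FK}. The role of Dini's condition in bounds for parabolic equations in non-divergence form is classical; see Kr\"oger~\cite{Kro}. The fact that a martingale can be steered towards a point by controlling its variance appears in \cite{GPZ,AZ}, and Lemma~\ref{lem:focus} is a small-amplitude version of that idea. Lemma~\ref{lem:riesz} uses Riesz products, a classical source of singular measures.

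Our upper bounds are parametrix arguments. For non-Markov It\^o processes, freezing the coefficients was used to prove existence of densities in \cite{FP,BC}. Lemma~\ref{lem:LP} is a heat-flow form of the known $\sqrt p$ bound for the square function, related to the inequality of Chang, Wilson and Wolff~\cite{CWW}.

\subsection{The remaining hypotheses}
Measurability of $\beta$ would not be enough. Suppose that $u_n/\sqrt n$ is unbounded. Choose $n_k$ and $h_k\le2^{-k-1}/n_k$ with $h_ku_{n_k}^2\to\infty$, and let $\beta$ be the indicator of
\[
W=\bigcup_{k,i\ge1}[i/n_k-h_k,\,i/n_k].
\]
For Borel deterministic $\beta$ with values in $[-1,1]$, the equation $X=B+\int\beta\vd L$ has a solution, and $|X|$ is a reflected Brownian motion~\cite{EM}. Take $g(x)=x^-e^{-x^2/2}$. Lemma~\ref{lem:D} uses no regularity of $\beta$. Applied to $X^-$ on the intervals above, where its boundary term vanishes, it gives $\E V_{n_k}(g)_1\le C(h_ku_{n_k}^2)^{-1/2}\to0$. Yet the right-hand side of \eqref{eq:conv} at time $1$ has mean $\int_{[0,1]\setminus W}(2\pi s)^{-1/2}\vd s>0$.

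We do not treat volatilities with jumps in time, a stickiness that vanishes on only part of the time axis, or rates of convergence.

\section{Preliminary results}\label{sec:prel}

From now on,
\[
\Delta=1/n,\qquad\eps=1/u_n,\qquad t_i=i\Delta,\qquad a^\pm=(\sigma^\pm)^2 .
\]
We set $a^\pm_s=a^\pm_0$ for $s<0$. Replacing $X_{t_{i-1}}$ by $X_{t_i}$ in \eqref{eq:stat} changes it by at most $2\|g\|_\infty\Delta/\eps\to0$, and we make this replacement.

\subsection{Localization}
We say that $X$ is \emph{reduced} if it satisfies the first equation of \eqref{eq:model} with $\nu=0$, conditions (c1) and (c3), and, for some constant $K\ge2$,
\begin{equation}\label{eq:red}
1/K\le a^\pm_t\le K,\qquad|a^\pm_t-a^\pm_s|\le K\omega(|t-s|)\qquad\text{for all }s,t,
\end{equation}
together with one of the following:
\begin{itemize}
\item[(N)] $\int_0^\infty\ind{X_t=0}\vd t=0$;
\item[(S)] $\mathrm{d}L_t=\kappa_t\ind{X_t=0}\vd t$, with $\kappa$ c\`adl\`ag and $0\le\kappa\le K$.
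\end{itemize}

\begin{lemma}\label{lem:loc}
It suffices to prove Theorem~\ref{thm:suff} for reduced processes, with \textup{(N)} and \textup{(S)} in place of the non-sticky and sticky cases.
\end{lemma}

\begin{proof}
Let $\tau=\tau_K$ be the infimum of the times $t$ at which one of the following fails: $t\le K$; \eqref{eq:red} on $[0,t]$; $\int_0^t\nu_s^2\vd s\le K$; in the sticky case, $\rho_t\ge1/K$. These stopping times tend to infinity a.s.\ as $K\to\infty$. So it suffices to prove the convergence on $[0,T]$, in probability on $\{\tau>T\}$. Condition on the $\F_0$-event $\{\tau>0\}$. Since $\int_0^\tau\nu_s^2/a_s^\pm\vd s\le K^2$, Girsanov's theorem gives an equivalent probability under which $\nu=0$ on $[0,\tau]$, with a new Brownian motion still called $B$.

After $\tau$, freeze $\sigma^\pm$ and replace $X_t$ by $\sigma^+_\tau\max(W_t,0)+\sigma^-_\tau\min(W_t,0)$, where
\[
W_t=X^+_\tau/\sigma^+_\tau-X^-_\tau/\sigma^-_\tau+B_t-B_\tau .
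\]
In the sticky case, stop $W$ at its first zero in $[\tau,\infty)$. By Tanaka's formula the new process is reduced, with $\beta_t=(\sigma^+_\tau-\sigma^-_\tau)/(\sigma^+_\tau+\sigma^-_\tau)$ for $t\ge\tau$ and, in the sticky case, $\kappa_t=\ind{t<\tau}/\rho_t$.
\end{proof}

Until the proof of Theorem~\ref{thm:suff} is complete, $X$ is reduced, $T$ is an arbitrary finite horizon, and $n$ is large. Constants $C$ may depend on $K$, $T$ and $\omega$, but never on $n$. Tanaka's formula gives
\begin{equation}\label{eq:tanaka}
X^\pm_t=X^\pm_0\pm\int_0^t\ind{\pm X_s>0}\sigma^\pm_s\vd B_s+A^\pm_t,\qquad A^\pm_t=\int_0^t\frac{1\pm\beta_s}2\vd L_s .
\end{equation}
The process $-X$ is also reduced, so statements about $X^+$ apply to $X^-$.

\subsection{Two identities}
Let $\phi_v$ be the centered Gaussian density of variance $v$, and let $P_v$ be convolution with $\phi_v$. Put
\[
\chi_v(x)=\frac xv\,e^{-x^2/2v},\qquad q_v(x,y)=\phi_v(x-y)-\phi_v(x+y),\qquad k_v(w)=\frac{\sqrt v}{(v+w)^{3/2}} .
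\]
Then $\int_0^\infty\chi_v=1$ and $\int_0^\infty k_v=2$. For $v\le v'$ and non-negative arguments,
\begin{equation}\label{eq:comp}
\phi_v\le\Big(\frac{v'}v\Big)^{1/2}\phi_{v'},\qquad\chi_v\le\frac{v'}v\,\chi_{v'},\qquad 0\le q_v\le\Big(\frac{v'}v\Big)^{3/2}q_{v'},\qquad\chi_v\le C\phi_{2v}.
\end{equation}
The bound on $q_v$ follows from $q_v(x,y)=\phi_v(x-y)(1-e^{-2xy/v})$ and concavity. Since $\chi_v=-\sqrt{2\pi v}\,\phi_v'$, we have $P_S\chi_v=(v/(v+S))^{1/2}\chi_{v+S}$. Hence, if $w/K\le S\le Kw$, the function $F=P_S\chi_v$ satisfies on $[0,\infty)$
\begin{equation}\label{eq:F}
\begin{aligned}
0\le F&\le C\Big(\frac v{v+w}\Big)^{1/2}\chi_{K(v+w)},& F'(0)&=k_v(S)\le Ck_v(w),\\
|F''|&\le Ck_v(w)\,\chi_{2K(v+w)},&(F')^2&\le Cv(v+w)^{-5/2}\phi_{K(v+w)}.
\end{aligned}
\end{equation}

We predict the variance accumulated on $[s,t]$ by the variance on the preceding interval of the same length:
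\[
\Sigma^\pm_{s,t}=\int_{2s-t}^sa^\pm_w\vd w .
\]
This is $\F_s$-measurable and lies in $[(t-s)/K,K(t-s)]$. Moreover,
\begin{equation}\label{eq:Sigma}
\partial_s\Sigma^\pm_{s,t}=-a^\pm_s+2(a^\pm_s-a^\pm_{2s-t}),\qquad
|a^\pm_s-a^\pm_{2s-t}|\vee\Big|\frac{\Sigma^\pm_{s,t}}{t-s}-a^\pm_s\Big|\le K\omega(t-s).
\end{equation}

\begin{lemma}\label{lem:D}
Let $f$ be an odd Schwartz function, let $0\le s\le t$, and put $F_w=P_{\Sigma^+_{w,t}}f$. Then
\begin{align*}
f(X^+_t)={}&F_s(X^+_s)+\int_s^tF_w'(0)\vd A^+_w+\int_s^t(a^+_w-a^+_{2w-t})F_w''(X^+_w)\vd w\\
&+\int_s^tF_w'(X^+_w)\ind{X_w>0}\sigma^+_w\vd B_w .
\end{align*}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $F_w(X^+_w)$, using \eqref{eq:tanaka}, \eqref{eq:Sigma} and $\partial_wF_w=\frac12F_w''\,\partial_w\Sigma^+_{w,t}$. The function $F_w$ is odd, so $F_w''(0)=0$ and the indicator in $\mathrm{d}\langle X^+\rangle_w=a^+_w\ind{X_w>0}\vd w$ can be dropped.
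\end{proof}

We call the four terms the initial, boundary, drift and martingale terms. The second identity has no boundary term. For $0\le s<t$, put
\[
G_{s,t}=\frac1{\sqrt{2\pi(t-s)}}\exp\Big(-\frac{(X^+_s)^2}{2\Sigma^+_{s,t}}-\frac{(X^-_s)^2}{2\Sigma^-_{s,t}}\Big),\qquad Y_s=\frac{X^+_s}{\sigma^+_s}+\frac{X^-_s}{\sigma^-_s}.
\]

\begin{lemma}\label{lem:N}
With $v=t-s$, we have
\begin{equation}\label{eq:G}
K^{-1/2}\phi_{v/K}(X_s)\le G_{s,t}\le K^{1/2}\phi_{Kv}(X_s),\qquad|G_{s,t}-\phi_v(Y_s)|\le C\omega(v)\phi_{2Kv}(X_s).
\end{equation}
In case \textup{(N)}, the process $G_{s,t}-\int_0^s\zeta_w\vd w$, $s\in[0,t)$, is a martingale for some $\zeta$ with
\[
|\zeta_w|\le C\,\frac{\omega(t-w)}{t-w}\,\phi_{2K(t-w)}(X_w).
\]
\end{lemma}

\begin{proof}
The bounds \eqref{eq:G} follow from \eqref{eq:Sigma} and the mean value theorem. Next apply It\^o's formula to the pair $(X^+,X^-)$. The derivative of $G$ in $X^\pm$ vanishes at $X^\pm=0$, so $A^\pm$ do not contribute. On $\{\pm X_s>0\}$ we have $G_{s,t}=(\Sigma/v)^{1/2}\phi_\Sigma(X_s)$ with $\Sigma=\Sigma^\pm_{s,t}$, and the drift is
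\[
\zeta_s=\Big(\frac\Sigma v\Big)^{1/2}(a^\pm_s-a^\pm_{2s-t})\,\phi''_\Sigma(X_s)+\frac{G_{s,t}}{2\Sigma}\Big(\partial_s\Sigma+\frac\Sigma v\Big).
\]
The bound follows from \eqref{eq:Sigma} and $|\phi_\Sigma''|\le C\Sigma^{-1}\phi_{2\Sigma}$. The zero set has Lebesgue measure zero, and the stochastic integrand is bounded on compact subsets of $[0,t)$.
\end{proof}

\subsection{Bounds along a grid}
A \emph{grid} is a set $\Pi=\{s,s+\Delta,\dots,s+j\Delta\}\subset[0,T]$, where $s$ need not be a multiple of $\Delta$. We write
\[
\mu_\Pi(f)=\Delta\sum_{t\in\Pi}\E f(X_t).
\]

\begin{lemma}\label{lem:coarse}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j=1,2$, we have $\E[(L_{s+v}-L_s)^j\mid\F_s]\le Cv^{(j+1)/2}\phi_{Kv}(X_s)$.
\item Let $f\in C^2([0,\infty))$ be non-negative, with $f,f'$ bounded and $f'(0)\ge0$. In case \textup{(S)}, assume that $f(0)=0$. Then $\mu_\Pi(f(|\cdot|))\le C\int_0^\infty(f+\Delta|f''|)$ for every grid $\Pi$.
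\end{enumerate}
\end{lemma}

\begin{proof}
Write $|X|=|X_0|+M+L$, where $M$ is a martingale and $\mathrm{d}\langle M\rangle_t\le K\vd t$. Skorokhod's lemma gives
\[
L_{s+v}-L_s=\sup_{s\le w\le s+v}\max(M_s-M_w-|X_s|,0).
\]
By the exponential martingale inequality, $\Pb(L_{s+v}-L_s>z\mid\F_s)\le\exp(-(z+|X_s|)^2/(2Kv))$. Integrating in $z$ gives (i).

For $s\le t\le s+\Delta$, It\^o's formula and $f'(0)\ge0$ give
\[
\E f(|X_s|)\le\E f(|X_t|)+K\,\E\int_s^{s+\Delta}|f''(|X_w|)|\ind{X_w\ne0}\vd w .
\]
Integrate in $t$ and sum over $s\in\Pi$. In both cases the zero set does not contribute, so
\[
\mu_\Pi(f(|\cdot|))\le K\,\E\int_0^{T+1}(f+K\Delta|f''|)(|X_w|)\vd\langle M\rangle_w .
\]
By Tanaka's formula, the local time of $|X|$ at a level $y>0$ and time $T+1$ has mean at most $2\E\big||X_{T+1}|-|X_0|\big|\le C$. The occupation times formula gives (ii).
\end{proof}

Part (ii) controls spatial scales above $\sqrt\Delta$. The next result controls all scales.

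\begin{proposition}\label{prop:apriori}
There is a constant $C_0$ with the following property. Put
\[
\cE(v)=\exp\Big(C_0\int_{v\wedge\Delta}^\Delta\frac{\omega(w)}w\vd w\Big)\ \text{ in case \textup{(N)}},\qquad\cE(v)=1\ \text{ in case \textup{(S)}}.
\]
For large $n$ and every grid $\Pi\subset[\Delta,T]$,
\begin{align}
\mu_\Pi\big(\phi_v\mathbf 1_{\R\setminus\{0\}}\big)&\le C\cE(v),&&v>0,\label{eq:ap1}\\
\Delta\sum_{t\in\Pi}\E[L_t-L_{t-v}]&\le Cv\,\cE(v),&&0<v\le\Delta.\label{eq:ap2}
\end{align}
In case \textup{(N)}, we also have $\mu_\Pi(\{0\})=0$.
\end{proposition}

\begin{proof}
Call a pair $(\Pi,v)$ admissible if $\min\Pi+v\ge\Delta$. Let $f_v=\phi_v$ in case (N), and $f_v(x)=\chi_v(x^+)$ in case (S). Define
\[
N(v)=\sup\{\mu_\Pi(f_{v'}):\ v'\ge v,\ (\Pi,v')\text{ admissible}\}.
\]
This function is finite and non-increasing, and $N(\Delta)\le C$ by Lemma~\ref{lem:coarse}(ii). Let $(\Pi,v)$ be admissible with $v<\Delta$. Then $(\Pi-w,v')$ is admissible whenever $0\le w\le\Delta-v$ and $v'\ge v+w$.

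\emph{Case (N).} For $s\in\Pi$ we have $\phi_v(X_s)\le\sqrt K\,G_{s,s+Kv}$. Apply Lemma~\ref{lem:N} to $G_{\cdot,s+Kv}$ on $[s-(\Delta-v),s]$ and sum over $s$:
\[
\mu_\Pi(\phi_v)\le CN(\Delta)+C\int_0^{\Delta-v}\frac{\omega(Kv+w)}{Kv+w}N(v+w)\vd w\le C+C\int_v^\Delta\frac{\omega(w)}wN(w)\vd w .
\]
The right-hand side is non-increasing in $v$, so it also bounds $N(v)$. Gronwall's lemma gives $N\le C\cE$ for a suitable $C_0$, which proves \eqref{eq:ap1}. Lemma~\ref{lem:coarse}(i) and the admissible pair $(\Pi-v,Kv)$ give \eqref{eq:ap2}. Finally, $\mu_\Pi(\{0\})\le C\sqrt v\,\cE(v)$, and this tends to $0$ with $v$ because $\omega(0+)=0$.

\emph{Case (S).} The bound \eqref{eq:ap2} is immediate. Apply Lemma~\ref{lem:D} with $f=\chi_v$ on the same intervals. By \eqref{eq:F} and $\mathrm{d}A^+_w\le K\vd w$,
\[
\mu_\Pi(f_v)\le CN(\Delta)+C\int_0^\infty k_v+C\omega(\Delta)N(v)\int_0^\infty k_v .
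\]
Hence $N(v)\le C+C\omega(\Delta)N(v)$, and so $N\le C$ for large $n$. For $x>0$,
\[
\int_0^{2v}\chi_w(x)\frac{\mathrm{d}w}{\sqrt w}=2\int_{x/\sqrt{2v}}^\infty e^{-z^2/2}\vd z\ge\frac2e\,e^{-x^2/2v}.
\]
Therefore $\mu_\Pi(\phi_v\mathbf 1_{(0,\infty)})\le Cv^{-1/2}\int_0^{2v}N(w)w^{-1/2}\vd w\le C$ when $\Pi\subset[\Delta,T]$. The negative half-line is symmetric.
\end{proof}

\section{Proof of the main result for regular test functions}\label{sec:reg}

We now assume \eqref{D} in case (N). Let $r=z\eps^2$ with $z>0$ fixed, or let $r=\Delta$. Then $\cE(r)\to1$. Since $\cE(v)\le\cE(r)(r/v)^{C_0\omega(\Delta)}$ for $v\le r$, we have for large $n$
\begin{equation}\label{eq:E}
\cE(v)\le2+2\sqrt{r/v}\qquad\text{for all }v>0 .
\end{equation}
We will also use the following bound. Let $h\ge\Delta$, and let $M_i$ be $\F_{t_i}$-measurable and square integrable, with $\E[M_i\mid\F_{t_i-h}]=0$. Then $M_i$ and $M_j$ are orthogonal when $|t_i-t_j|\ge h$, so
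\begin{equation}\label{eq:orth}
\E\Big(\Delta\sum_iM_i\Big)^2\le3h\,\Delta\sum_i\E M_i^2 .
\end{equation}

The proof has three steps. We show that $\mathrm{d}L$ is equidistributed with respect to the sampling grid, deduce \eqref{eq:conv} for the functions $\chi_z(x^+)$, and conclude by approximation.

\subsection{Equidistribution of the local time}

\begin{lemma}\label{lem:occ}
In case \textup{(S)}, let $H$ be a bounded c\`adl\`ag process and let $r\to0$ as $n\to\infty$. Then, omitting negative times,
\[
\sup_{0\le w\le r}\E\bigg|\Delta\sum_{i=1}^{[nt]}H_{t_i-w}\ind{X_{t_i-w}=0}-\int_0^tH_s\ind{X_s=0}\vd s\bigg|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=\max(1-|x|/\eta,0)$. Then $0\le\psi-\mathbf 1_{\{0\}}\le C\eta\,\phi_{\eta^2}\mathbf 1_{\R\setminus\{0\}}$. By \eqref{eq:ap1}, replacing the indicator by $\psi$ in the sum costs at most $C\|H\|_\infty(\eta+\Delta)$ in $L^1$. The new sum is a Riemann sum of a bounded c\`adl\`ag function. It converges to $\int_0^tH_s\psi(X_s)\vd s$, boundedly and uniformly in $w$. Now let $\eta\to0$.
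\end{proof}

For $v>0$, define
\[
\Phi_v(s)=\frac\Delta v\,\#\{i\ge1:\ s\le t_i<s+v\}.
\]
We have $\Phi_v\le2$ if $v\ge\Delta$. Together with \eqref{eq:ap2}, this gives
\begin{equation}\label{eq:Phi}
\E\int_0^T\Phi_v\vd L\le C\cE(v)\qquad\text{for all }v>0 .
\end{equation}

\begin{proposition}\label{prop:equi}
Let $r=z\eps^2$ with $z>0$ fixed. For every bounded process $H$ with c\`adl\`ag paths and every $t$, we have $\int_0^tH\Phi_r\vd L\to\int_0^tH\vd L$ in $L^1$.
\end{proposition}

\begin{proof}
If $r/\Delta\to\infty$, the claim follows from $|\Phi_r-1|\le\Delta/r$ on $(0,\infty)$. Passing to subsequences, we may therefore assume that $r=O(\Delta)$.

Let $\Lambda=L$ in case (S), and $\Lambda=\int\mathrm{d}A^+/\sigma^++\int\mathrm{d}A^-/\sigma^-$ in case (N). The density $\mathrm{d}\Lambda/\mathrm{d}L$ is c\`adl\`ag and lies between two positive constants. Put
\[
\xi_i=\frac{\Lambda_{t_i}-\Lambda_{t_i-r}}r,\qquad U_n^r(t)=\Delta\sum_{i=1}^{[nt]}\xi_i .
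\]
It suffices to show that $U^r_n(t)\to\Lambda_t$ in $L^1$ for every $t$. Indeed, $U_n^r(t)\le\int_0^t\Phi_r\vd\Lambda\le U_n^r(t+r)$, so $\int_0^t\Phi_r\vd\Lambda$ then converges to $\Lambda_t$ in $L^1$. Lemma~\ref{lem:ucp} and uniform integrability give the claim.

In case (S), apply Lemma~\ref{lem:occ} with $H=\kappa$ and average over $w\in[0,r]$.

In case (N), fix an integer $m\ge2$ such that $h=m\Delta\ge2r$ for all $n$. We prove that
\begin{equation}\label{eq:claim}
\limsup_{n\to\infty}\E\Big|U^r_n(t)-\Delta\sum_{m<i\le nt}\phi_h(Y_{t_i-h})\Big|\le\frac Cm\,\sup_n\frac r\Delta ,
\end{equation}
with $C$ independent of $m$, both for $r=z\eps^2$ and for $r=\Delta$. Since $U_n^\Delta(t)=\Lambda_{[nt]\Delta}$, subtracting the two estimates and letting $m\to\infty$ finishes the proof.

By Lemma~\ref{lem:coarse}(i), $\E\xi_i\le C/\sqrt r$. So the terms $i\le m$ contribute at most $Ch/\sqrt r$, which tends to $0$. Below, the sums run over $m<i\le nt$, and all the grids that occur lie in $[\Delta,T]$.

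\emph{Step 1: conditioning.} By \eqref{eq:orth}, Lemma~\ref{lem:coarse}(i), \eqref{eq:ap1} and \eqref{eq:E},
\[
\E\Big(\Delta\sum_i\big(\xi_i-\E[\xi_i\mid\F_{t_i-h}]\big)\Big)^2\le Ch/\sqrt r\longrightarrow0 .
\]

\emph{Step 2: the last window.} Let $s=t_i-r$. For $w\ge s$, write
\[
X^+_w/\sigma^+_s+X^-_w/\sigma^-_s=Y_s+\bar M_w+\bar\Lambda_w ,
\]
where $\bar M$ and $\bar\Lambda$ are the martingale and increasing parts given by \eqref{eq:tanaka}, started from $0$ at time $s$. With $\eta=C\omega(r)$, we have $|\langle\bar M\rangle_{t_i}-r|\le\eta r$ and $|r\xi_i-\bar\Lambda_{t_i}|\le\eta\bar\Lambda_{t_i}$. By Skorokhod's lemma and the Dambis--Dubins--Schwarz theorem,
\[
\bar\Lambda_{t_i}=\sup_{v\le\langle\bar M\rangle_{t_i}}\max(W_v-Y_s,0),
\]
where $W$ is a Brownian motion independent of $\F_s$. For $y\ge0$ and deterministic $R$, the mean of $\sup_{v\le R}\max(W_v-y,0)$ is $\int_0^R\phi_v(y)\vd v$. Comparing with $R=(1\pm\eta)r$, we obtain
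\[
\Big|\E[\xi_i\mid\F_s]-\frac1r\int_0^r\phi_v(Y_s)\vd v\Big|\le C\omega(r)\phi_{2Kr}(X_s).
\]
By \eqref{eq:ap1}, these errors contribute $O(\omega(r))$ in $L^1$.

\emph{Step 3: going back to time $t_i-h$.} For $v\in(0,r]$, apply Lemma~\ref{lem:N} to $G_{\cdot,t_i-r+v}$ on $[t_i-h,t_i-r]$, and use \eqref{eq:G} at both ends. By \eqref{eq:ap1} and \eqref{eq:E},
\begin{align*}
\Delta\sum_i\E\Big|\E[\phi_v(Y_{t_i-r})\mid\F_{t_i-h}]-\phi_{h-r+v}(Y_{t_i-h})\Big|
&\le C\omega(h)\cE(v)+C\int_v^h\frac{\omega(w)}w\cE(w)\vd w\\
&\le C\omega(h)\sqrt{r/v}+C\int_r^h\frac{\omega(w)}w\vd w .
\end{align*}
The last integral tends to $0$ by \eqref{D}, since $m$ is fixed. So the average of this bound over $v\in(0,r]$ tends to $0$.

\emph{Step 4.} Since $r\le h/2$, we have $|\phi_{h-r+v}-\phi_h|\le C(r/h)\phi_{2h}$. Also $\phi_{2h}(Y_s)\le C\phi_{2Kh}(X_s)$. By \eqref{eq:ap1}, replacing $\phi_{h-r+v}$ by $\phi_h$ costs at most $Cr/h$ in $L^1$. This proves \eqref{eq:claim}.
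\end{proof}

\subsection{Gaussian test functions}

\begin{proposition}\label{prop:gauss}
Let $r=z\eps^2$ with $z>0$ fixed. For every $t$, in probability,
\[
\Delta\sum_{i=1}^{[nt]}\chi_r(X^+_{t_i})\longrightarrow\int_0^t\frac2{a^+_s}\vd A^+_s .
\]
\end{proposition}

\begin{proof}
Choose $h=h_n$ with $(\Delta+\eps^2)/h\to0$ and $h/\eps\to0$. This is possible by Condition~\ref{cond:g}. The terms with $t_i<2h$ contribute at most $2h/\sqrt r\to0$. To each other term, apply Lemma~\ref{lem:D} on $[t_i-h,t_i]$ with $f=\chi_r$.

We estimate the resulting sums by \eqref{eq:F} and \eqref{eq:ap1}. Only variances $v\ge r$ occur, and for these $\cE(v)\le4$. The initial terms contribute at most $C\sqrt{r/h}$ in $L^1$, and the drift terms at most $C\omega(h)$. By \eqref{eq:orth}, the contribution of the martingale terms has second moment at most
\[
Ch\int_0^\infty r(r+w)^{-5/2}\vd w\le Ch/\sqrt r .
\]
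All three bounds tend to $0$. By \eqref{eq:Sigma}, the boundary terms contribute $(1+O(\omega(h)))J_n$, where
\[
J_n=\Delta\sum_{2h\le t_i\le t}\int_{t_i-h}^{t_i}k_r\big(a^+_s(t_i-s)\big)\vd A^+_s .
\]

Let $\pi(a,y)=\frac32ay(1+ay)^{-5/2}$. Direct integration gives
\[
k_r(aw)=\int_0^\infty\pi(a,y)\frac{\ind{w<yr}}{yr}\vd y,\qquad\int_0^\infty\pi(a,y)\vd y=\frac2a .
\]
For $R\in(0,\infty]$, put
\[
Z_n(t,R)=\int_0^R\Big(\int_0^t\pi(a^+_s,y)\Phi_{yr}(s)\vd A^+_s\Big)\vd y ,
\]
and let $Z(t,R)$ be the same expression with $1$ in place of $\Phi_{yr}$. For each $y$, the inner integral converges in $L^1$ by Proposition~\ref{prop:equi}. By \eqref{eq:Phi} and \eqref{eq:E}, its mean is at most $Cy(1+y)^{-5/2}(1+y^{-1/2})$, which is integrable. Thus $Z_n(t,R)\to Z(t,R)$ in $L^1$, and ucp by Lemma~\ref{lem:ucp}.

For finite $R$ and $n$ so large that $Rr\le h$,
\[
Z_n(t-h,R)-Z_n(2h,R)\le J_n\le Z_n(t,\infty).
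\]
Letting $n\to\infty$ and then $R\to\infty$ gives $J_n\to Z(t,\infty)$, which is the claimed limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:suff}(i)}
In case (N), the value $g(0)$ plays no role, by Proposition~\ref{prop:apriori}. By linearity, symmetry and Lemma~\ref{lem:ucp}, it suffices to prove convergence at a fixed time $t$, for a regular $g\ge0$ vanishing on $(-\infty,0]$.

Since $\eps^{-1}\chi_z(x/\eps)=\chi_{z\eps^2}(x)$, Proposition~\ref{prop:gauss} gives the result for the linear span of the functions $\chi_z(x^+)$. Let $g\in C_c(0,\infty)$ and $\eta>0$. By the Weierstrass theorem, $g/\chi_1$ is uniformly approximated on $(0,\infty)$ by polynomials in $e^{-x^2/2}$. So there is $\tilde g$ in that span with $|g-\tilde g|\le\eta\chi_1$ on $(0,\infty)$, and the result holds for $g$. Approximation from above and below extends it to Riemann integrable functions with compact support in $(0,\infty)$. In particular, it holds for $g\mathbf 1_{[\delta,R]}$ when $g$ is regular.

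It remains to control the two ends. By \eqref{eq:ap1},
\[
\E V_n(\mathbf 1_{(0,y]})_t\le Cy\,\cE(y^2\eps^2),\qquad y>0 .
\]
Hence $\limsup_n\E V_n(g\mathbf 1_{(0,\delta)})_t\le C\|g\|_\infty\delta$. We may take $\bar g$ left-continuous. For $R\ge1$, the function $x\mapsto\bar g(x\vee R)$ on $(0,\infty)$ dominates $g\mathbf 1_{(R,\infty)}$ and is a mixture of indicators $\mathbf 1_{(0,y]}$ with $y\ge R$. Therefore
\[
\limsup_n\E V_n(g\mathbf 1_{(R,\infty)})_t\le C\int_0^\infty\bar g(x\vee R)\vd x .
\]
Both bounds vanish as $\delta\to0$ and $R\to\infty$.\qed

\section{Proof of the remaining local time approximation results}\label{sec:gen}

\subsection{An $L^p$ bound on the averaged law}
Let $p=\log u_n$, which is at least $2$ for large $n$. In this section, constants may also depend on the limit superior in \eqref{Q}.

\begin{proposition}\label{prop:Lp}
Assume \eqref{Q}. For large $n$ and every grid $\Pi\subset[\Delta,T]$, the restriction of $\mu_\Pi$ to $\R\setminus\{0\}$ has a density whose $L^p$ norm is at most $C$.
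\end{proposition}

\begin{proof}
By symmetry we consider $(0,\infty)$. For $0<w\le\Delta$, define the odd function
\[
f_w(y)=\Delta\sum_{t\in\Pi}\E\,q_{Kw}(X^+_{t-w},y),\qquad\text{and put } N(w)=\|f_w\|_{L^p(\R)} .
\]
We have $\|f_w\|_1\le C$ and $\|f_w\|_\infty\le Cw^{-1/2}$, so $N$ is locally bounded. Lemma~\ref{lem:coarse}(ii), applied to $q_{K\Delta}(\cdot,y)$ for $y>0$, gives $\|f_\Delta\|_\infty\le C$. Hence $N(\Delta)\le C$.

Fix $v\in(0,\Delta)$. Apply Lemma~\ref{lem:D} on $[t-\Delta,t-v]$ to the function $q_{Kv}(\cdot,y)$. At time $t-w$, the function $F$ of that lemma is $q_S(\cdot,y)$, where
\[
S=Kv+\Sigma^+_{t-w,t-v}\in[w/K,Kw].
\]
Taking expectations and summing over $t$ gives $f_v=I+J+R$, where $I$, $J$ and $R$ come from the initial, boundary and drift terms. By \eqref{eq:comp}, $|I|\le C|f_\Delta|$, so $\|I\|_p\le C$.

\emph{The boundary term.} By the Cauchy--Schwarz inequality and \eqref{Q}, for $w\le\Delta$,
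\[
\log\cE(w)\le C+C\Big(\frac{\log(1/w)}p\Big)^{1/2}\le C+\frac{\log(1/w)}{4p}.
\]
We have $\partial_xq_S(0,y)=2(y/S)\phi_S(y)$. Split the time integral at the lags $w_j=2^{-j}\Delta$ and use \eqref{eq:ap2}:
\[
|J(y)|\le C\sum_{j\ge0}w_j^{-1/(4p)}\frac{|y|}{\sqrt{w_j}}\,e^{-y^2/(2Kw_j)}\le C|y|^{-1/(2p)}e^{-y^2/(4K)} .
\]
For the last step, note that $w_j\le1$ and that $\sum_jz_j^{1+1/(2p)}e^{-z_j^2/(4K)}\le C$ for the geometric sequence $z_j=|y|/\sqrt{w_j}$. It follows that $\|J\|_p\le C$.

\emph{The drift term.} Since $\partial_x^2q_S=\partial_y^2q_S$ and $q_S(x,\cdot)=\phi_{w/(2K)}*q_{S-w/(2K)}(x,\cdot)$, we can write
\[
R=\int_v^\Delta\phi''_{w/(2K)}*e_w\vd w,\qquad
e_w(y)=\Delta\sum_{t\in\Pi}\E\big[(a^+_{t-w}-a^+_{t+v-2w})\,q_{S-w/(2K)}(X^+_{t-w},y)\big].
\]
By \eqref{eq:red} and \eqref{eq:comp}, $|e_w|\le C\omega(w)|f_w|$. For the part $w>\eps\Delta$, use $\|\phi''_{w/(2K)}\|_1\le C/w$, the Cauchy--Schwarz inequality and the first term of \eqref{Q}. For the part $w\le\eps\Delta$, use Lemma~\ref{lem:LP}. Collecting the three terms, we obtain
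\[
N(v)^2\le C+C\int_v^\Delta\Big(\omega(w)\ind{w>\eps\Delta}+p\,\omega(w)^2\ind{w\le\eps\Delta}\Big)N(w)^2\,\frac{\mathrm{d}w}w .
\]
Gronwall's lemma and \eqref{Q} give $N\le C$ on $(0,\Delta]$.

Finally, let $\psi\in C_c(0,\infty)$. By continuity of the paths, $\int\psi f_v\to\mu_\Pi(\psi)$ as $v\to0$. So $|\mu_\Pi(\psi)|\le C\|\psi\|_{p/(p-1)}$, and the claim follows by duality.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:suff}(ii) and Theorem~\ref{thm:paths}}
Let $\psi\ge0$ be bounded and integrable, with $\psi(0)=0$. Proposition~\ref{prop:Lp} and H\"older's inequality give
\[
\E V_n(\psi)_t\le C\eps^{-1}\|\psi(\cdot/\eps)\|_{p/(p-1)}\le C\eps^{-1/p}\|\psi\|_1^{1-1/p}\|\psi\|_\infty^{1/p}.
\]
Since $\eps^{-1/p}=e$ and $p\to\infty$, we get $\limsup_n\E V_n(\psi)_t\le C\|\psi\|_1$. As before, we may assume that $g(0)=0$. Take $\psi=|g-\tilde g|$, where $\tilde g\in C_c(\R\setminus\{0\})$ is arbitrarily close to $g$ in $L^1$. Theorem~\ref{thm:suff}(i), applied to $\tilde g$, then yields Theorem~\ref{thm:suff}(ii).

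For Theorem~\ref{thm:paths}, Lemma~\ref{lem:mod} provides a modulus $\omega$ for $\sigma^\pm$, which is log-H\"older or Dini--Lipschitz when the paths are. The conclusion follows from Remark~\ref{rem:tests} and Theorem~\ref{thm:suff}.\qed

\section{Proof of the necessity result, Theorem~\ref{thm:nec}}\label{sec:nec}

We first perturb the variance inside one sampling interval, in two different ways. We then superpose the perturbations along a sparse sequence of frequencies. In Lemmas~\ref{lem:focus} and~\ref{lem:riesz}, $c$ and $C$ are positive absolute constants.

\subsection{Perturbations in one sampling interval}\label{ssec:cell}
Shift time so that the interval is $[0,\Delta]$, and assume that $\omega(\Delta)\le1/8$. Let $Z_0$ and a continuous function $a:[0,\Delta]\to[1/2,2]$ be $\F_0$-measurable. Put
\[
v_j=25^{-j}\Delta,\qquad s_j=\Delta-v_j/2 .
\]
Let $b_j$ be the symmetric tent function of height $\omega(v_j)$ supported on $[s_j,s_j+v_j/4]$. Its integral is $v_j\omega(v_j)/8$.

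A \emph{rule} consists of an integer $m\ge1$ and Borel functions $\psi_0,\dots,\psi_{m-1}:\R\to[-1,1]$, which may depend measurably on $a$. It defines, step by step,
\[
\theta=\sum_{j<m}\psi_j(Z_{s_j})\,b_j,\qquad Z_s=Z_0+\int_0^s\sqrt{a_w+\theta_w}\vd B_w .
\]
Given $\F_{s_j}$, the process $Z$ is Gaussian until the next decision time. By concavity of $\omega$,
\begin{equation}\label{eq:tent}
|b_j(t)-b_j(s)|\le\omega(v_j)\min(1,8|t-s|/v_j)\le8\,\omega(|t-s|).
\end{equation}

\begin{lemma}\label{lem:focus}
Let $m\ge1$ and $0<r\le v_m$, and put $R(s)=r+\int_s^\Delta a_w\vd w$. There is a rule such that
\[
\E[\phi_r(Z_\Delta)\mid\F_0]\ge\Big(1+c\int_{v_m}^\Delta\frac{\omega(w)}w\vd w\Big)\phi_{R(0)}(Z_0).
\]
\end{lemma}

\begin{proof}
Let $s_j'=\Delta-v_j$ and $U_j=\phi_{R(s'_j)}(Z_{s'_j})$. For $j<m$, write $R=R(s_j)\in[v_j/4,2v_j]$ and take $\psi_j(x)=\ind{x^2\ge4R}$. Put $\delta=v_j\omega(v_j)/(8R)$, which lies in $[\omega(v_j)/16,1/4]$. If $x^2\ge4R$, then
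\[
\frac{\phi_{(1+\delta)R}(x)}{\phi_R(x)}\ge\exp\Big(-\frac\delta2+\frac{2\delta}{1+\delta}\Big)\ge1+\delta .
\]
Therefore $\E[U_{j+1}\mid\F_{s_j}]\ge(1+\delta\psi_j(Z_{s_j}))\,\phi_R(Z_{s_j})$.

On $[s'_j,s_j]$ there is no perturbation, and the accumulated variance is some $R'\ge v_j/4$. The product $\phi_{R'}(x-y)\phi_R(y)$ equals $\phi_{R+R'}(x)$ times a Gaussian density in $y$ of variance $RR'/(R+R')\ge v_j/8$. Whatever its mean, this density gives mass at least $c$ to $\{y^2\ge8v_j\}$, where $\psi_j=1$. So $\E[U_{j+1}\mid\F_{s_j'}]\ge(1+c\,\omega(v_j))U_j$.

To conclude, note that $\E[\phi_r(Z_\Delta)\mid\F_{s'_m}]=U_m$ and that $\int_{v_m}^\Delta\omega(w)w^{-1}\vd w\le\log25\sum_{j<m}\omega(v_j)$.
\end{proof}

\begin{lemma}\label{lem:riesz}
For $j<m$, let $0\le\delta_j\le\omega(v_j)$ and $0\le\gamma_j\le1$. Put $\lambda_j=v_j^{-1/2}$ and
\[
f(x)=\prod_{j<m}(1+\gamma_j\cos\lambda_jx).
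\]
The function $f$ is non-negative and $2\pi\sqrt\Delta$-periodic, with mean $1$. There is a rule such that
\[
\E[f(Z_\Delta)\mid\F_0]\ge c\sum_{j<m}\gamma_j\delta_j,\qquad
\E[f(Z_\Delta)^2\mid\F_0]\le C\exp\Big(C\sum_{j<m}(\gamma_j^2+\delta_j^2)\Big).
\]
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean over a period, and $\|\cdot\|$ the associated $L^2$ norm. Since $\lambda_{j+1}=5\lambda_j$, a relation $\sum_jl_j\lambda_j=0$ with integers $|l_j|\le4$ is trivial. Hence $\langle f\rangle=1$ and
\[
\langle f^4\rangle=\prod_j\big(1+3\gamma_j^2+\tfrac38\gamma_j^4\big)\le\exp\Big(4\sum_j\gamma_j^2\Big).
\]

Take $\psi_j(x)=-\delta_j\cos(\lambda_jx)/\omega(v_j)$. Let $V_j\in[v_j/5,v_j]$ be the integral of $a$ from $s_j$ to $s_{j+1}$, or to $\Delta$ if $j=m-1$. The transition operator of $Z$ over that interval is
\[
\cT_jh(x)=P_{V_j-v_j\delta_j\cos(\lambda_jx)/8}\,h(x).
\]
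On $[0,s_0]$, the process $Z$ is Gaussian with total variance in $[\Delta/4,\Delta]$. So for periodic $h\ge0$, the quantity $\E[h(Z_\Delta)\mid\F_0]$ lies between $c$ and $C$ times $\langle\cT_0\cdots\cT_{m-1}h\rangle$.

\emph{Lower bound.} For $e_\xi(x)=e^{i\xi x}$,
\[
\cT_je_\xi(x)=e^{-\xi^2V_j/2}\exp\big(\xi^2v_j\delta_j\cos(\lambda_jx)/16\big)e_\xi(x).
\]
This function has non-negative Fourier coefficients, whose sum is $\cT_je_\xi(0)\le1$. The coefficient at $\xi$ is at least $e^{-\xi^2v_j/2}$, and the one at $\xi-\lambda_j$ is at least $e^{-\xi^2v_j/2}\xi^2v_j\delta_j/32$. The Fourier coefficients of $f$ are non-negative too, and the one at $\lambda_j$ is $\gamma_j/2$. For each $j$, keep only the contribution that stays at frequency $\lambda_j$ under $\cT_{m-1},\dots,\cT_{j+1}$, moves to $0$ under $\cT_j$, and then stays there. Since $\lambda_j^2\sum_{l\ge j}v_l\le2$, this gives
\[
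\langle\cT_0\cdots\cT_{m-1}f\rangle\ge\frac1{64e}\sum_j\gamma_j\delta_j .
\]

\emph{Upper bound.} We have $|\cT_jh-P_{V_j}h|\le\frac12\int|(P_wh)''|\vd w$, where the integral is over $|w-V_j|\le v_j\delta_j/8$. These $w$ are at least $V_j/2$. By Parseval's identity and the inequality $z^2e^{-z/2}\le C(1-e^{-z})$,
\[
\|(P_wh)''\|^2\le CV_j^{-2}\big(\|h\|^2-\|P_{V_j}h\|^2\big).
\]
Therefore
\[
\|\cT_jh\|\le\|P_{V_j}h\|+C\delta_j\big(\|h\|^2-\|P_{V_j}h\|^2\big)^{1/2}\le(1+C^2\delta_j^2)^{1/2}\|h\| .
\]
Iterate this bound, starting from $h=f^2$.
\end{proof}

\subsection{Superposition}

\begin{lemma}\label{lem:glue}
Assume that $\omega(h)/h\to\infty$ as $h\to0$. Let $x_0\in\R$ and $0<\eta\le1/8$. For each $n$ in an infinite set $\mathcal N$, let a rule and a number $\eta_n>0$ be given. Then there are $n_1<n_2<\cdots$ in $\mathcal N$ and continuous adapted processes $a^k$, $a$ with values in $[1-\eta,1+\eta]$, such that $X^k=x_0+\int\sqrt{a^k}\vd B$ and $X=x_0+\int\sqrt a\vd B$ satisfy the following.
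\begin{enumerate}[label=\textup{(\alph*)}]
\item The process $\sqrt a$ has modulus $\omega$.
\item $\E\sup_{t\le1}|X_t-X^k_t|\le\eta_{n_k}$.
\item Let $n=n_k$. On all but at most $n^{1/4}$ of the intervals $[t_{i-1},t_i]\subset[0,1]$, the function $a^{k-1}$ is $\F_{t_{i-1}}$-measurable, and $X^k$ is the process $Z$ obtained from $a^{k-1}$ by the rule of index $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $a^k$ by induction, starting from $a^0=1$. Each $a^k$ has a deterministic Lipschitz constant $\ell_k$. There is also a finite deterministic set $D_k$ such that $a^k|_{[s,t]}$ is $\F_s$-measurable whenever $(s,t)\cap D_k=\emptyset$.

Choose $n_1$ with $\omega(1/n_1)\le\eta/2$. For $k\ge2$, choose $n_k$ so large that
\[
\omega(1/n_k)\le\min\big(\tfrac12\omega(1/n_{k-1}),\tfrac14\eta_{n_{k-1}}\big),\qquad\#D_{k-1}\le n_k^{1/4},\qquad\ell_{k-1}\le n_k\,\omega(1/n_k).
\]
Go through the sampling intervals of $[0,1]$ in order. On those whose interior avoids $D_{k-1}$, apply the rule with $a^{k-1}$ in the role of $a$ and $Z_0=X^k_{t_{i-1}}$. Elsewhere put $\theta=0$. This defines $a^k=a^{k-1}+\theta^k$, and $D_k$ is $D_{k-1}$ together with the new decision times. Property (c) holds by construction.

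Since $|\theta^k|\le\omega(1/n_k)$, the limit $a=\lim_k a^k$ exists and $|a-a^k|\le2\omega(1/n_{k+1})$. Doob's inequality gives (b). The tents in $\theta^k$ have disjoint supports, so \eqref{eq:tent} gives $|\theta^k_t-\theta^k_s|\le16\,\omega(h)$, where $h=|t-s|$. If $1/n_{k+1}<h\le1/n_k$, then
\[
|a_t-a_s|\le hn_k\,\omega(1/n_k)+16\,\omega(h)+4\,\omega(1/n_{k+1})\le21\,\omega(h).
\]
If $h>1/n_1$, then $|a_t-a_s|\le4\,\omega(1/n_1)\le4\,\omega(h)$. This proves (a).
\end{proof}

If $\omega(h)/h$ is bounded, then \eqref{D} and \eqref{Q} both hold. So the lemma applies in both parts of Theorem~\ref{thm:nec}.

We compare sums with their compensators in the usual way. Let $\xi_i\in[0,b]$ be $\F_{t_i}$-measurable, and put $S=\sum_{i\le n}\xi_i$ and $\tilde S=\sum_{i\le n}\E[\xi_i\mid\F_{t_{i-1}}]$. Then
\begin{equation}\label{eq:compens}
\Pb(S\le R,\ |S-\tilde S|\ge x)\le b(R+b)/x^2 .
\end{equation}
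Indeed, the martingale of the differences, stopped when the partial sums of the $\xi_i$ first exceed $R$, has second moment at most $b(R+b)$.

\subsection{Proof of Theorem~\ref{thm:nec}(i)}
There are $\delta>0$ and an infinite set $\mathcal N$ along which $\eps^2<\Delta$ and $\int_{\eps^2}^\Delta\omega(w)w^{-1}\vd w\ge2\delta$. Along $\mathcal N$ we have $\eps^2/\Delta\to0$, because $\omega(\Delta)\to0$. Let $m$ be the largest integer with $v_m\ge\eps^2$. For large $n\in\mathcal N$, we have $m\ge1$ and $\int_{v_m}^\Delta\omega(w)w^{-1}\vd w\ge\delta$. With $c$ from Lemma~\ref{lem:focus}, choose $\eta\in(0,1/8]$ such that
\[
\Gamma:=(1+c\delta)\Big(\frac{1-\eta}{1+2\eta}\Big)^{1/2}>1 .
\]
Apply Lemma~\ref{lem:glue} with $x_0=0$, $\eta_n=n^{-3}$, and the rules of Lemma~\ref{lem:focus} for $r=\eps^2$. The martingale $X$ is a time-changed Brownian motion started at $0$, so $\mathcal L:=\int_0^1a_s^{-1}\vd L_s>0$ a.s.

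Suppose that $V_n(\phi_1)_1\to\mathcal L$ in probability, and take $n=n_k$. The function $\phi_{\eps^2}$ has Lipschitz constant at most $n^2$ for large $n$. So, by (b),
\[
S_k:=\Delta\sum_{i\le n}\phi_{\eps^2}(X^k_{t_i})\longrightarrow\mathcal L .
\]
The summands are at most $\Delta/\eps\to0$. By \eqref{eq:compens}, the compensators $\tilde S_k$ also converge to $\mathcal L$.

On the other hand, $R(0)/\Delta\in[1-\eta,1+2\eta]$ in Lemma~\ref{lem:focus} for large $k$. By that lemma, \eqref{eq:comp} and (c),
\[
\tilde S_k\ge\Gamma\Delta\sum_{i\le n}\phi_{(1-\eta)\Delta}(X^k_{t_{i-1}})-\Gamma n^{1/4}\sqrt\Delta .
\]
By (b) and Theorem~\ref{thm:suff}(i) for the sequence $\sqrt n$, the right-hand side converges to $\Gamma\mathcal L$. So $\mathcal L\ge\Gamma\mathcal L$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:nec}(ii)}
Write $p=\log u_n$. We first find an infinite set $\mathcal N$ and, for $n\in\mathcal N$, coefficients as in Lemma~\ref{lem:riesz} such that
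\begin{equation}\label{eq:coef}
\sum_j\gamma_j\delta_j\to\infty,\qquad\sum_j\delta_j^2=o(p),\qquad\sum_j\gamma_j^2=O(p).
\end{equation}
We take $\delta_j=\omega(v_j)$ on a finite set $J$, and $\delta_j=\gamma_j=0$ outside $J$.
\begin{itemize}
\item Suppose that the first term in \eqref{Q} is unbounded. Take $J=\{j\ge0:v_j\ge\eps\Delta\}$ and $\gamma_j=1$ on $J$. Since $\#J\le1+p$ and $\delta_j\le\omega(\Delta)$, \eqref{eq:coef} holds along a subsequence.
\item Otherwise $\omega(\eps\Delta)=O(1/p)$, and $p\sum_{v_j<\eps\Delta}\omega(v_j)^2$ is unbounded or infinite. Along a subsequence, we can choose a finite set $J\subset\{j:v_j<\eps\Delta\}$ such that $s^2:=\sum_{j\in J}\omega(v_j)^2\le2$ and $ps^2\to\infty$. Take $\gamma_j=\sqrt p\,\delta_j/s$, which is $O(1/(\sqrt p\,s))$ and hence at most $1$ for large $n$. Then $\sum\gamma_j^2=p$ and $\sum\gamma_j\delta_j=\sqrt p\,s$, so \eqref{eq:coef} holds.
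\end{itemize}
Dividing the $\gamma_j$ by $(\sum\gamma_j\delta_j)^{1/2}$, we may also assume that $\sum\gamma_j^2=o(p)$.

Let $f_n$ be the corresponding product. Since $f_n\wedge u_n\ge f_n-f_n^2/u_n$, Lemma~\ref{lem:riesz} provides rules and deterministic numbers $\Gamma_n\to\infty$ with
\[
\E[f_n(Z_\Delta)\wedge u_n\mid\F_0]\ge\Gamma_n^2 .
\]
Thin out $\mathcal N$ so that $u_n\ge1$ and $\Gamma_n\ge1$ on $\mathcal N$, and $\sum_{n\in\mathcal N}1/\Gamma_n<\infty$. Define
\[
F_n(x)=\Gamma_n^{-1}\max(1-2|x-1|,0)\,\big(f_n(x)\wedge u_n\big),\qquad g(x)=\sum_{n\in\mathcal N}\frac1{u_n}F_n\Big(\frac x{u_n}\Big).
\]
The $n$-th summand of $g$ is continuous, is bounded by $1/\Gamma_n$, and has integral at most $C/\Gamma_n$. So $g$ is continuous, bounded and integrable, and it vanishes on $(-\infty,1/2]$.

Apply Lemma~\ref{lem:glue} with these rules, $x_0=1$, $\eta=1/8$ and $\eta_n=\Delta/(1+\operatorname{Lip}F_n)$. For $n=n_k$, put
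\[
\xi_i=\frac\Delta{\Gamma_n}\ind{|X^k_{t_{i-1}}-1|\le1/8}\big(f_n(X^k_{t_i})\wedge u_n\big)\in[0,u_n/n].
\]
By (c), the compensator of $\sum_{i\le n}\xi_i$ is at least
\[
\Gamma_n\Big(\Delta\,\#\{i\le n:|X^k_{t_{i-1}}-1|\le1/8\}-n^{-3/4}\Big).
\]
This tends to infinity in probability, by (b) and because $X$ is continuous with $X_0=1$. By \eqref{eq:compens}, so does $\sum_i\xi_i$. With probability tending to $1$, all the increments $|X^k_{t_i}-X^k_{t_{i-1}}|$, $i\le n$, are at most $1/8$, and then $\Delta\sum_iF_n(X^k_{t_i})\ge\frac12\sum_i\xi_i$. Using (b) once more, we obtain
\[
V_{n_k}(g)_1\ge\Delta\sum_{i\le n_k}F_{n_k}(X_{t_i})\longrightarrow\infty\quad\text{in probability.}
\]

Finally, let $\tau_0$ be the first zero of $X$. After $\tau_0$, freeze the volatility and continue $X$, on an extension of the space, as an SOS Brownian motion with the prescribed constants $\beta$ and $\rho$ (see \cite[Section~3.1]{AM} for its existence). The resulting process satisfies Condition~\ref{cond:X}. It agrees with $X$ on $[0,1]$ on the event $\{\tau_0>1\}$, which has positive probability because $\langle X\rangle_1\le2$. Hence $(V_n(g)_1)_n$ is not tight for this process.\qed

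\section{Proof of the estimation result, Proposition~\ref{prop:est}}\label{sec:est}

Apply \eqref{eq:conv} to the positive and negative parts of $g_\pm$, and then Lemma~\ref{lem:ucp} with the continuous weights $a^\pm$. This gives $S_n^\pm\to\int_0^t(1\pm\beta_s)\vd L_s$ in probability. Moreover,
\[
\Delta\sum_{i=1}^{[nt]}\ind{X_{t_{i-1}}=0}\longrightarrow\int_0^t\ind{X_s=0}\vd s
\]
in probability. For reduced processes, this is Lemma~\ref{lem:occ} in case (S) and follows from $\mu_\Pi(\{0\})=0$ in case (N). The localization of Lemma~\ref{lem:loc} gives the general case. By \eqref{eq:model}, the limit equals $\int_0^t\rho_s\vd L_s$. Taking ratios on $\{L_t>0\}$ completes the proof.\qed

\appendix

\section{A square function inequality}

\begin{lemma}\label{lem:LP}
Let $2\le p<\infty$ and $0<v<v'$. Let $(e_w)_{v\le w\le v'}$ be a measurable family of functions, bounded in $L^p(\R)$. Then, with $C$ depending only on $K$,
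\[
\Big\|\int_v^{v'}\phi''_{w/(2K)}*e_w\vd w\Big\|_p^2\le Cp\int_v^{v'}\|e_w\|_p^2\,\frac{\mathrm{d}w}w .
\]
\end{lemma}

\begin{proof}
Let $R$ be the function on the left, and put $R_s=P_sR$. All derivatives of $R_s$ belong to $L^p$, and $\|R_s\|_p\to0$ as $s\to\infty$. Integration by parts and H\"older's inequality give
\[
-\frac{\mathrm d}{\mathrm ds}\|R_s\|_p^p=\frac{p(p-1)}2\int|R_s|^{p-2}(R_s')^2\le\frac{p(p-1)}2\|R_s\|_p^{p-2}\|R_s'\|_p^2 .
\]
Hence $\|R\|_p^2\le(p-1)\int_0^\infty\|R_s'\|_p^2\vd s$. By the inequalities of Young and Cauchy--Schwarz,
\[
\|R_s'\|_p^2\le C\Big(\int_v^{v'}\frac{\|e_w\|_p}{(s+w)^{3/2}}\vd w\Big)^2\le\frac C{\sqrt s}\int_v^{v'}\frac{\|e_w\|_p^2}{(s+w)^{3/2}}\vd w .
\]
The claim follows, since $\int_0^\infty s^{-1/2}(s+w)^{-3/2}\vd s=2/w$.
\end{proof}

\section{Deterministic moduli of continuity}

\begin{lemma}\label{lem:mod}
Every continuous process $\sigma$ with values in $\R^2$ has a modulus $\omega$. If the paths are a.s.\ log-H\"older, or a.s.\ Dini--Lipschitz, then $\omega$ can be chosen with the same property.
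\end{lemma}

\begin{proof}
Let $\omega_0:[0,\infty)\to[0,1]$ be non-decreasing and positive on $(0,\infty)$, with $\omega_0(0+)=0$. For all $w\ge0$ and $h>0$, we have $\omega_0(w)\le\omega_0(\sqrt h)+w/\sqrt h$. So the least concave majorant $\omega$ of $\omega_0$ satisfies $\omega(h)\le\omega_0(\sqrt h)+\sqrt h$. It is a modulus, and it is log-H\"older or Dini--Lipschitz when $\omega_0$ is. It thus suffices to find a suitable $\omega_0$. For log-H\"older paths, take $\omega_0(h)=1/\log(e+1/h)$.

In the two other cases, let $\ell(h)=1$ for continuous paths and $\ell(h)=\log(e+1/h)$ for Dini--Lipschitz paths. For each $k\ge1$, the variable
\[
Z_k(h)=\sup\{\ell(t-s)|\sigma_t-\sigma_s|:\ 0\le s<t\le k,\ t-s\le h\}
\]
tends to $0$ a.s.\ as $h\to0$. Choose $h_k$ strictly decreasing to $0$ with $\Pb(Z_k(h_k)>1/k)\le2^{-k}$. Put $\omega_0=1/(k\ell)$ on $(h_{k+1},h_k]$ and $\omega_0=1$ on $(h_1,\infty)$. By the Borel--Cantelli lemma, a.s., on each compact interval, $|\sigma_t-\sigma_s|\le\omega_0(|t-s|)$ whenever $|t-s|$ is small enough.
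\end{proof}

\end{document}
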